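\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Om}{\Omega}
\newcommand{\clO}{\overline{\Omega}}
\newcommand{\kob}{\mathsf{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hyp}{\operatorname{Z}}

\title[Inscribed squares and the Kobayashi metric]{Inscribed squares and the Kobayashi metric in real-type Nagano spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

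\begin{document}

\begin{abstract}
We give short proofs of Galiay's principal results on the Kobayashi pseudometric of a domain in a real-type Nagano space: the criterion for it to be a metric, its value on the noncompact dual, and its failure to be Gromov hyperbolic in higher rank. The last result was obtained by studying extremal points and the dynamics of automorphisms. We replace this study with the choice of a point of largest spectral norm in the dual of the domain. As a by-product, no proper dually convex domain in higher rank is Gromov hyperbolic, whatever its automorphism group.
\end{abstract}

\maketitle

\section{Introduction}

Kobayashi's construction of invariant pseudometrics from chains of discs has a real projective version, and a conformal version due to Markowitz \cite{Mar}. It was carried over to real Grassmannians by van Limbeek--Zimmer \cite{LZ}, to causal flag manifolds by Galiay \cite{Gal24}, and then to all real-type Nagano spaces in \cite{Gal26}. The main results of \cite{Gal26} say when this pseudometric is a metric, compute it on the noncompact dual, and show that in higher rank it is not Gromov hyperbolic on domains with many automorphisms.

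The purpose of this paper is to prove these three results, in full, by more direct arguments. We use no lemma of \cite{Gal26}. Besides basic Lie theory and the Hopf--Rinow theorem, we rely on two classical facts: the Pl\"ucker embedding (Fact~\ref{fact_plucker}) and the polydisc theorem (Fact~\ref{fact_polydisc}).

\subsection{Domains in Nagano spaces}\label{sect_defs}
Throughout, $N=G/P^+$ is an irreducible real-type Nagano space of rank~$r$, and $N^-$ is the opposite flag manifold (see Section~\ref{sect_nagano}). The example to keep in mind is the Grassmannian of $p$-planes in $\R^{p+q}$, for which $r=\min(p,q)$. The space $N$ carries a $G$-invariant family of projective lines, the \emph{photons}. For $\xi\in N^-$, let $\hyp_\xi\subset N$ be the set of points not transverse to~$\xi$.

Let $\Om\subset N$ be a \emph{domain}, that is, a nonempty connected open set. Let $\Aut(\Om)$ be its stabilizer in~$G$, and let $\Om^*=\{\xi\in N^-\mid \hyp_\xi\cap\Om=\varnothing\}$ be its \emph{dual}. As in \cite{Gal26}, the domain $\Om$ is called:
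\begin{itemize}
\item \emph{proper} if $\clO$ misses some $\hyp_\xi$;
\item \emph{dually convex} if each point of $\partial\Om$ lies in $\hyp_\xi$ for some $\xi\in\Om^*$;
\item \emph{$\RR$-proper} if every photon has at least two points outside $\Om$, and \emph{strongly $\RR$-proper} if no photon lies in $\clO$;
\item \emph{photon-convex} if, for each photon $\ell$ meeting $\Om$, the set $\ell\cap\Om$ is connected and has closure $\ell\cap\clO$;
\item \emph{quasi-homogeneous} if $\Aut(\Om)$ acts cocompactly on $\Om$, and \emph{almost-homogeneous} if each point of $\partial\Om$ is in the closure of the $\Aut(\Om)$-orbit of a point of $\Om$.
\end{itemize}
We add one term: $\Om$ is \emph{weakly proper} if for each $a\in\clO$ there is $\xi\in\Om^*$ with $a\notin\hyp_\xi$. Proper domains are those for which $\xi$ can be chosen independently of~$a$.

A \emph{photon segment} of $\Om$ is a compact arc in a component of $\ell\cap\Om$, for some photon~$\ell$. Its \emph{Hilbert length} is the distance between its ends for the Hilbert metric of this component. We normalize the Hilbert metric of $(0,\infty)$ to be $|\log(u/u')|$, and the length is $0$ if the component omits at most one point of~$\ell$. A \emph{chain} is a concatenation of photon segments. The \emph{Kobayashi pseudometric} $\kob_\Om(x,y)$ is the infimum of the total Hilbert lengths of chains from $x$ to~$y$. It is $\Aut(\Om)$-invariant by construction.

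\subsection{Kobayashi-hyperbolicity}
The following statement contains the first main theorem of \cite{Gal26}.

\begin{thm}\label{thm_metric}
Let $\Om\subset N$ be a domain.
\begin{enumerate}
\item Assume that $\Om$ is proper, or $\RR$-proper and photon-convex, or $\RR$-proper and dually convex. Then $\kob_\Om$ is a length metric inducing the standard topology. If $\Om$ is also quasi-homogeneous, this metric is proper and geodesic.
\item If $\Om$ is $\RR$-proper and dually convex, then its photon segments are geodesics, and their $\kob_\Om$-length is their Hilbert length.
\item If $\Om$ is weakly proper and dually convex, then it is $\RR$-proper and $\kob_\Om$ is a proper geodesic metric.
\item If $\kob_\Om$ is a metric, then $\Om$ is $\RR$-proper.
\end{enumerate}
\end{thm}

As in \cite{LZ, Gal26}, and in the Royden-type criterion of Chalumeau \cite[Thm~A]{Cha25}, we bound $\kob_\Om$ locally from below by a Riemannian distance. Here one compactness argument treats the three cases of~(1) together, and no continuity property of the endpoints of photon segments is needed. In the Einstein universes, \cite[Thm~C]{Cha25} gives completeness under weaker assumptions than ours.

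\subsection{The noncompact dual}
The noncompact dual of the symmetric space $N$ is realized as a domain $D\subset N$ \cite{Nag}. Its flats have natural coordinates $u\in\R^r$ (see Section~\ref{sect_dual_space}).

\begin{thm}\label{thm_flat}
On a flat of $D$, one has $\kob_D(u,u')=2\sum_i|u_i-u_i'|$. Any two points of $D$ are joined by a geodesic chain of at most $r$ photon segments.
\end{thm}

This is proved in \cite{Gal26}, after the case of the Einstein universes in \cite{CG}; see \cite{FGW} for a related computation. The proof in \cite{Gal26} also matches an explicit chain with a cross ratio. By working in the bounded realization, we avoid the analysis of the boundary and the distinction between self-opposite spaces and the others.

\subsection{Non-hyperbolicity in higher rank}
The main simplification concerns the next result.

\begin{thm}\label{thm_gromov}
Assume that $r\geq2$, and let $\Om\subset N$ be a domain which is
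\begin{enumerate}
\item proper and almost-homogeneous, or
\item strongly $\RR$-proper, dually convex and quasi-homogeneous, or
\item weakly proper and dually convex.
\end{enumerate}
Then the geodesic metric space $(\Om,\kob_\Om)$ is not Gromov hyperbolic.
\end{thm}

Cases (1) and (2) form the non-hyperbolicity theorem of \cite{Gal26}, which extends a theorem of Zimmer on Grassmannians \cite{Zim15}. Case~(3) contains case~(1) and makes no assumption on $\Aut(\Om)$. For proper domains of the Lorentzian Einstein universe it is due to Chalumeau \cite{Cha26}, whose proof uses Sma\"i's description of maximal causally convex domains. We have not found it in the literature for other Nagano spaces.

The idea of testing hyperbolicity on rectangles of photons that approach a photon segment of $\partial\Om$ is Zimmer's, and is also the one followed in \cite{Gal26}. The difficulty is to find such a segment. In \cite{Gal26} this is done by showing that $\RR$-extremal points are limits of contracting sequences of automorphisms, and that such limits are at maximal arithmetic distance from~$\Om$. We instead inflate a copy of $D$ inside $\Om$ until it meets some $\hyp_\xi$ with $\xi\in\Om^*$. The contact then takes place along an entire side of a square of photons (Proposition~\ref{prop_square}). Faces, extremal points, limit sets and Bruhat positions play no role.

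\subsection{Organization of the paper}
Section~\ref{sect_nagano} contains the reminders on Nagano spaces and on duals of domains. Theorems~\ref{thm_metric}, \ref{thm_flat} and~\ref{thm_gromov} are proved in Sections~\ref{sect_metric}, \ref{sect_flat} and~\ref{sect_gromov} respectively.

\section{Nagano spaces and their domains}\label{sect_nagano}

Let $\g$ be a real simple Lie algebra and $\alpha$ a simple restricted root, defining the decomposition $\g=\uu^-\oplus\mathfrak l\oplus\uu^+$. We assume that $\uu^\pm$ are abelian (the Nagano condition) and that $\dim\g_\alpha=1$ (the real type condition). Let $G$ be a finite-index subgroup of the group of automorphisms of $\g$ preserving the conjugacy class of $\mathfrak l\oplus\uu^+$. Let $P^\pm$ be the normalizer of $\uu^\pm$ in $G$, and $L=P^+\cap P^-$. Let $o$ and $o^-$ be the base points of $N=G/P^+$ and $N^-=G/P^-$. The group $G$ is transitive on transverse pairs in $N\times N^-$.

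We use the charts $X\mapsto\exp(X)\,o$ and $Y\mapsto\exp(-Y)\,o^-$. They identify $\uu^-$ with the set of points transverse to $o^-$, and $\uu^+$ with the set of points transverse to~$o$. The group $L$ acts linearly on both, and contains the dilations $(X,Y)\mapsto(\lambda X,\lambda^{-1}Y)$, $\lambda>0$.

\subsection{Photons}

\begin{fact}[{\cite{Tits}, \cite[Prop.~3.3]{GGKW}}]\label{fact_plucker}
There is an irreducible real representation $V$ of $\g$ whose highest restricted weight is the fundamental weight $\omega_\alpha$, with one-dimensional highest weight space $\R v_0$. Let $f_0\in V^*$ vanish on the other weight spaces, with $f_0(v_0)=1$. The group $G$ acts on $\Pj(V)$, and $o\mapsto[v_0]$, $o^-\mapsto[f_0]$ extend to equivariant embeddings $N\subset\Pj(V)$ and $N^-\subset\Pj(V^*)$, for which $\hyp_{[f]}=N\cap\Pj(\ker f)$.
\end{fact}

The real type condition is what allows $\omega_\alpha$ itself to occur, rather than a multiple. Indeed $\alpha$ is then the restriction of a single root of $\g\otimes\mathbb C$, which is simple and real, and $V$ is the real form of the corresponding fundamental representation. We often write a vector or a linear form for the point it defines.

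Let $F\in\g_{-\alpha}$ be nonzero. For the $\mathfrak{sl}_2$-triple of $\alpha$, the vector $v_0$ is a highest vector of weight~$1$, so $\exp(tF)v_0=v_0+tFv_0$. The closure of $\exp(\R F)\,o$ is therefore a projective line of $\Pj(V)$, with projective parameter~$t$. The \emph{photons} are its $G$-translates. Since $\alpha$ is simple, the plane spanned by $v_0$ and $Fv_0$ is invariant under a minimal parabolic subgroup. Hence \emph{the set of photons is compact}. Note also that every photon meets every $\hyp_\xi$, since a projective line meets every hyperplane.

\subsection{The noncompact dual}\label{sect_dual_space}
Let $\theta$ be the Cartan involution used to define the restricted roots, and $\mathfrak k$ its fixed subalgebra. It exchanges $\uu^+$ and $\uu^-$. Put $\mathfrak q=\{Y-\theta Y\mid Y\in\uu^+\}$, and let $M\subset G^*$ be the connected subgroups of $G$ with Lie algebras $\mathfrak k\cap\mathfrak l$ and $(\mathfrak k\cap\mathfrak l)\oplus\mathfrak q$. The group $M$ is compact and contained in~$L$.

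\begin{fact}[\cite{Nag, Tak65, Kan, Tak88}]\label{fact_polydisc}
There are $r$ strongly orthogonal roots $\beta_1,\dots,\beta_r$ of $\uu^+$, all conjugate to $\alpha$ under the Weyl group of $L$, and $\mathfrak{sl}_2$-triples $(E_i,H_i,F_i)$ with $E_i\in\g_{\beta_i}$ and $F_i=-\theta E_i$, such that the $E_i+F_i$ span a maximal abelian subspace $\mathfrak c$ of $\mathfrak q$. The orbit $D=G^*o\simeq G^*/M$ is open in $N$, and is the noncompact dual of~$N$.
\end{fact}

We may renumber the triples, or change the sign of a pair $(E_i,F_i)$. The polar decomposition of the symmetric pair $(G^*,M)$ reads $\mathfrak q=\Ad(M)\mathfrak c$ and $G^*=M\exp(\mathfrak c)M$. In particular
\begin{equation}\label{eq_svd}
\uu^+=\Ad(M)\textstyle\sum_i\R E_i,\qquad \uu^-=\Ad(M)\sum_i\R F_i~.
\end{equation}
Each $F_i$ is $L$-conjugate to an element of $\g_{-\alpha}$. So an affine line of $\uu^-$ directed by $\Ad(m)F_i$, with $m\in M$, is a photon minus a point, and its affine parameter is a projective parameter.

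The $r$ triples commute, and $v_0$ is a highest vector of weight $1$ for each of them. The point $Y\in\uu^+$ of $N^-$ is represented by the form $f_Y=f_0\circ\exp(Y)$. Computing in $(\R^2)^{\otimes r}$, we get
\begin{equation}\label{eq_product}
f_{\sum y_iE_i}\Big(\exp\big(\textstyle\sum t_iF_i\big)v_0\Big)=\displaystyle\prod_{i=1}^r(1+y_it_i)~.
\end{equation}
In the same way, $\exp(\sum u_i(E_i+F_i))$ sends $o$ to the point $\sum\tanh(u_i)F_i$ of $\uu^-$, and $o^-$ to the point $-\sum\tanh(u_i)E_i$ of $\uu^+$. Hence
\[
D=\Ad(M)\big\{\textstyle\sum t_iF_i \ \big|\ |t_i|<1\big\},\qquad G^*o^-=\Ad(M)\big\{\sum y_iE_i\ \big|\ |y_i|<1\big\}~.
\]
The flats of $D$ are the $G^*$-translates of $\exp(\mathfrak c)\,o$, and the $u_i$ are the coordinates of Theorem~\ref{thm_flat}.

\begin{lem}\label{lem_balls}
If $m\in M$ and $|y_i|\leq1$ for all $i$, then $\Ad(m)\sum y_iE_i$ is transverse to every point of~$D$.
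\end{lem}

\begin{proof}
Fix a point of $D$. After a dilation close to the identity, this point is still in $D$ and $|y_i|<1$ for all~$i$. The two points are then $g\,o$ and $g'o^-$ with $g,g'\in G^*$. They are transverse because $g'^{-1}g\,o$ lies in $D\subset\uu^-$, and so is transverse to~$o^-$.
\end{proof}

\subsection{The dual of a domain}
The dual $\Om^*$ of a domain is compact. Indeed, if $x\in\hyp_\xi\cap\Om$, then $gx\in\hyp_{g\xi}\cap\Om$ for all $g$ near the identity, so the complement of $\Om^*$ is open. This remark and the next lemma are due to Zimmer \cite{Zim18}. He assumed quasi-homogeneity, and the extension to the almost-homogeneous case is in \cite{Gal24}. We include a proof.

\begin{lem}\label{lem_dually_convex}
If $\Om$ is proper and almost-homogeneous, then it is dually convex.
\end{lem}

\begin{proof}
Since $\Om$ is proper, $\Om^*$ has nonempty interior in $N^-$. By analyticity and irreducibility, it spans $V^*$. Suppose that no form of $\Om^*$ vanishes at some point $a\in\partial\Om$. Choose $x\in\Om$ and $g_n\in\Aut(\Om)$ with $g_nx\to a$. As $\Om^*$ is compact, the quotient of $(h/h')(a)$ by $(h/h')(g_nx)$ tends to $1$ uniformly in $h,h'\in\Om^*$. Taking $h=f\circ g_n^{-1}$ and $h'=f'\circ g_n^{-1}$, we find
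\[
(f/f')(g_n^{-1}a)\longrightarrow(f/f')(x)\qquad\text{for all }f,f'\in\Om^*.
\]
Since $\Om^*$ spans $V^*$, this means that $g_n^{-1}a\to x$. So $g_n^{-1}a\in\Om$ for large $n$, which contradicts $a\notin\Om$.
\end{proof}

\section{Kobayashi-hyperbolicity}\label{sect_metric}

We fix a domain $\Om$ and write $\kob=\kob_\Om$. We also fix a Euclidean norm on $V$, and denote by $d$ the round distance on $\Pj(V)$, for which projective lines have length~$\pi$.

\subsection{Three estimates}

\begin{lem}\label{lem_continuous}
The pseudometric $\kob$ is finite and continuous.
\end{lem}

\begin{proof}
By connectedness and the triangle inequality, it is enough to see that $\kob(x,z)\to0$ as $z\to x$. We may take $x=o$. By \eqref{eq_svd}, the space $\uu^-$ has a basis made of directions of photons. In the corresponding coordinates, $\Om$ contains a cube $\{|z_j|<\rho\}$. Changing one coordinate at a time gives $\kob(o,z)\leq\sum_j\log\frac{\rho+|z_j|}{\rho-|z_j|}$.
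\end{proof}

The second estimate is the usual comparison with Zimmer's Carath\'eodory metric \cite{Zim18, Gal24}.

\begin{lem}\label{lem_lipschitz}
For all $f,f'\in\Om^*$, the function $\log|f/f'|$ is $1$-Lipschitz on $(\Om,\kob)$.
\end{lem}

\begin{proof}
On a component of $\ell\cap\Om$, the function $|f/f'|$ is either constant or a homography with values in $(0,\infty)$. Such a map does not increase Hilbert distances. Now sum along a chain.
\end{proof}

\begin{lem}\label{lem_lower}
Let $C\subset N$ be a compact set such that no photon meeting $C$ lies in $\clO$. Then there is $\kappa>0$ such that the Hilbert length of any photon segment of $\Om$ contained in $C$ is at least $\kappa$ times its round length. In particular, if $\Om$ is strongly $\RR$-proper, then $\kob\geq\kappa d$ for some $\kappa>0$.
\end{lem}

\begin{proof}
The function $\ell\mapsto\max_{z\in\ell}d(z,\clO)$ is continuous and positive on the compact set of photons meeting~$C$. Let $\varepsilon>0$ be a lower bound. For such a photon, any component of $\ell\cap\Om$ has round length $A\leq\pi-2\varepsilon$. In the arclength parameter $\phi\in(0,A)$, its Hilbert metric has density
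\[
\cot\phi+\cot(A-\phi)\ \geq\ 2\cot(A/2)\ \geq\ 2\varepsilon~.
\]
So $\kappa=2\varepsilon$ works. For the last assertion, take $C=N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_metric}}

(2) Let $U$ be a component of $\ell\cap\Om$. By $\RR$-properness it has two distinct endpoints $a,b$. By dual convexity there are $f_a,f_b\in\Om^*$ vanishing at $a$ and $b$ respectively. Then $|f_a/f_b|$ is a homography from $U$ onto $(0,\infty)$. By Lemma~\ref{lem_lipschitz}, $\kob$ is at least the Hilbert distance on~$U$. The reverse inequality holds by definition.

\smallskip
(1) We first check, in each of the three cases, that
\begin{equation}\label{eq_star}
\text{no photon $\ell$ meeting $\Om$ is contained in $\clO$.}
\end{equation}
If $\Om$ is proper, this is because $\ell$ meets every $\hyp_\xi$. If $\Om$ is $\RR$-proper and photon-convex, then $\ell\cap\clO$ is the closure of an arc with distinct endpoints. If $\Om$ is $\RR$-proper and dually convex, take $f_a,f_b$ as above. The sign of $f_af_b$ is well defined on $\Pj(V)$ and constant on $\Om$, and it is the opposite one on $\ell\smallsetminus\overline U$. This proves~\eqref{eq_star}.

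Let $x\in\Om$, and let $C\subset\Om$ be a closed $d$-ball of $N$ with center $x$ and radius $\rho>0$. By \eqref{eq_star}, Lemma~\ref{lem_lower} applies to~$C$. A chain from $x$ to $y$ has an initial part in $C$ of round length at least $\min(\rho,d(x,y))$. Therefore
\[
\kob(x,y)\geq\kappa\min(\rho,d(x,y))\qquad\text{for all }y\in\Om~.
\]
With Lemma~\ref{lem_continuous}, this shows that $\kob$ is a metric inducing the standard topology. It is a length metric, since the $\kob$-length of a chain is at most its Hilbert length.

If $\Om$ is quasi-homogeneous, then all closed $\kob$-balls of some fixed positive radius are compact, so $\kob$ is complete. By the Hopf--Rinow theorem \cite[Prop.~I.3.7]{BH}, a complete locally compact length space is proper and geodesic.

\smallskip
(3) If $\Om$ contained $\ell\smallsetminus\{a\}$ for a photon $\ell$, then every $\hyp_\xi$ with $\xi\in\Om^*$ would meet $\ell$ at $a\in\clO$, contrary to weak properness. So $\Om$ is $\RR$-proper and (1) applies. For $a\in\partial\Om$, choose $f,f'\in\Om^*$ with $f(a)=0\neq f'(a)$. By Lemma~\ref{lem_lipschitz}, a sequence of $\Om$ tending to $a$ is unbounded for $\kob$. Hence $\kob$ is proper, and thus geodesic.

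\smallskip
(4) If $\Om$ contains a photon minus a point, then $\kob$ vanishes on this set by definition. \qed

\section{Computation on the noncompact dual}\label{sect_flat}

\begin{proof}[Proof of Theorem~\ref{thm_flat}]
Using $G^*=M\exp(\mathfrak c)M$, we may assume that the two points are $o$ and $z=\sum t_iF_i$, with $t_i=\tanh u_i$. Choose signs $\epsilon_i$ with $\epsilon_it_i\geq0$, and put $Y=\sum\epsilon_iE_i$. By Lemma~\ref{lem_balls}, both $f_Y$ and $f_{-Y}$ belong to~$D^*$. Lemma~\ref{lem_lipschitz} and \eqref{eq_product} give
\[
\kob_D(o,z)\ \geq\ \sum_i\log\frac{1+|t_i|}{1-|t_i|}\ =\ 2\sum_i|u_i|~.
\]
The chain from $o$ to $z$ that changes one coordinate at a time in the cube $(-1,1)^r\subset D$ has at most this Hilbert length. So equality holds, and the chain is a geodesic. Finally, $\exp(\mathfrak c)$ acts on the flat by translations of the coordinates $u$, and preserves $\kob_D$.
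\end{proof}

\section{Non-hyperbolicity in higher rank}\label{sect_gromov}

From now on $r\geq2$. For $(\tau,s)\in\R^2$, we set
\[
x(\tau,s)=\exp\big((\tau-1)F_1+sF_2\big)v_0=\big(1+(\tau-1)F_1\big)(1+sF_2)\,v_0\ \in V~.
\]
This vector is affine in each variable and satisfies $f_0(x(\tau,s))=1$. The induced map $\R^2\to N$ is injective. It sends each horizontal or vertical line to a photon minus a point, and the missing point lies in $\hyp_{o^-}$.

\subsection{An inscribed square}

\begin{prop}\label{prop_square}
Let $\Om$ be an $\RR$-proper dually convex domain. After translating $\Om$ by an element of $G$, and adjusting the order and the signs of the triples, the following holds.
\begin{enumerate}
\item One has $x(\tau,s)\in\Om$ for all $(\tau,s)\in(0,2)\times(-1,1)$.
\item The dual $\Om^*$ contains $f_0$ and a form $f_1$ such that $f_1(x(\tau,s))=\tau(1+cs)$, with $0\leq c\leq1$.
\end{enumerate}
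\end{prop}

\begin{proof}
Since $\partial\Om\neq\varnothing$, the dual is nonempty, and we may assume that $o\in\Om$ and $o^-\in\Om^*$. Then $\Om^*$ is a compact subset of the chart $\uu^+$. It is not $\{0\}$: otherwise dual convexity would force $\Om$ to be the whole chart $\uu^-$, which is not $\RR$-proper.

The set of pairs $(m,y)\in M\times\R^r$ with $\Ad(m)\sum y_iE_i\in\Om^*$ is compact. Choose a pair for which $\max_i|y_i|$ is maximal. After applying $m^{-1}$ and a dilation, and adjusting the triples, we have $m=1$, $\max_i|y_i|=y_1=1$ and $y_2=c\geq0$. Then \eqref{eq_product} gives (2), with $f_1=f_{\sum y_iE_i}$.

By \eqref{eq_svd}, maximality and Lemma~\ref{lem_balls}, every point of $\Om^*$ is transverse to every point of~$D$. By dual convexity, $D$ misses $\partial\Om$. As $D$ is connected and contains $o$, it lies in~$\Om$. This gives~(1).
\end{proof}

\begin{rmk}
The side $\tau=0$ of the square lies in $\clO\cap\ker f_1$, hence in $\partial\Om$. In a Grassmannian, $X$ and $Y$ are matrices, $f_Y(\exp(X)v_0)=\det(1+YX)$, and \eqref{eq_svd} is the singular value decomposition. The proof then amounts to choosing a matrix of largest operator norm in $\Om^*$.
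\end{rmk}

\subsection{Thin rectangles}\label{sect_thin}
In this subsection, $\Om$ is as in the conclusion of Proposition~\ref{prop_square}. We assume that $\kob=\kob_\Om$ is geodesic and Gromov hyperbolic. So there is $\delta>0$ such that each point on a side of a geodesic quadrilateral is within $\delta$ of one of the other three sides.

For $\tau\in(0,2)$, let $(e_-(\tau),e_+(\tau))$ be the component of $0$ in $\{s\in\R\mid x(\tau,s)\in\Om\}$. Put
\[
J=\Big(\limsup_{\tau\to0}e_-(\tau),\ \liminf_{\tau\to0}e_+(\tau)\Big),\qquad I=\{s\in\R\mid1+cs>0\}~.
\]
Since $f_1$ does not vanish on $\Om$, we have $(-1,1)\subset J\subset I$. The function $b=\log|f_1/f_0|$ is $1$-Lipschitz by Lemma~\ref{lem_lipschitz}. It is equal to $\log\tau$ along the curve
\[
\gamma_\tau(s)=x\Big(\frac{\tau}{1+cs},\,s\Big),\qquad s\in I~.
\]
Finally, the Hilbert metric of $(0,2)$ gives
\begin{equation}\label{eq_vertical}
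\kob\big(x(\tau,0),x(\tau',0)\big)\leq|\log(\tau'/\tau)|+o(1)\qquad\text{as }\tau,\tau'\to0~.
\end{equation}

\begin{lem}\label{lem_thin}
One has $J=I$, and for every $s\in I$,
\begin{equation}\label{eq_thin}
\limsup_{\tau\to0}\ \kob\big(\gamma_\tau(s),\gamma_\tau(0)\big)\leq2\delta~.
\end{equation}
\end{lem}

\begin{proof}
We first prove \eqref{eq_thin} for $s\in J\smallsetminus\{0\}$. Fix $\lambda$ with $\log\lambda>\delta+|\log(1+cs)|$, and let $S$ be the closed interval between $0$ and~$s$. For small $\tau$, the map $x$ sends the rectangle $[\tau/\lambda,\lambda\tau]\times S$ into~$\Om$. By Theorem~\ref{thm_metric}.(2), the image of its boundary is a geodesic quadrilateral, and $\gamma_\tau(s)$ lies on the side $[\tau/\lambda,\lambda\tau]\times\{s\}$. On the two adjacent sides, $b$ differs from $\log\tau$ by more than~$\delta$. So $\gamma_\tau(s)$ is within $\delta$ of a point $x(\tau',0)$ of the opposite side. Using $b$ again, we get $|\log(\tau'/\tau)|\leq\delta$. Now \eqref{eq_thin} follows from~\eqref{eq_vertical}.

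Suppose that $J$ has an endpoint $e\in I$, and let $s$ lie strictly between $0$ and~$e$. Let $e(\tau)$ be the one of $e_\pm(\tau)$ that has the sign of~$e$. Note that $x(\tau,s)=\gamma_{\tau(1+cs)}(s)$. By Theorem~\ref{thm_metric}.(2), \eqref{eq_thin} and \eqref{eq_vertical}, as $\tau\to0$ along a sequence for which $e(\tau)\to e$,
\[
\log\frac{e(\tau)}{e(\tau)-s}\ \leq\ \kob\big(x(\tau,s),x(\tau,0)\big)\ \leq\ 2\delta+|\log(1+cs)|+o(1)~.
\]
Thus $\log\frac{e}{e-s}\leq2\delta+|\log(1+cs)|$. As $s\to e$, the left-hand side tends to infinity while the right-hand side stays bounded. This contradiction shows that $J=I$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm_gromov}}
By Lemma~\ref{lem_dually_convex}, case (1) is contained in case~(3). In cases (2) and (3), the domain is $\RR$-proper and dually convex, and $\kob$ is proper and geodesic by Theorem~\ref{thm_metric}. Suppose that $\kob$ is Gromov hyperbolic, so that Section~\ref{sect_thin} applies.

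\subsubsection*{Case (3)}
Write $x(0,s)=x(0,0)+sw$, with $w\neq0$. Since $J=I$ contains $[0,\infty)$, the points $x(0,s)$ with $s\geq0$ lie in $\clO$, and so does their limit~$[w]$. Let $f\in\Om^*$. Applying Lemma~\ref{lem_lipschitz} to $f/f_0$ and letting $\tau\to0$ in \eqref{eq_thin}, we obtain
\[
|f(x(0,0))+sf(w)|\leq e^{2\delta}\,|f(x(0,0))|\qquad\text{for all }s\geq0~.
\]
Hence $f(w)=0$. As $f\in\Om^*$ is arbitrary, this contradicts weak properness.

\subsubsection*{Case (2)}
We rescale the curves $\gamma_\tau$ by automorphisms. Let $\mathcal E$ be the finite-dimensional space of maps $I\to V$ of the form
\[
s\longmapsto w_0+s\,w_1+\frac{1}{1+cs}\,w_2\qquad(w_0,w_1,w_2\in V)~.
\]
It contains every $\gamma_\tau$, because $x$ is affine in each variable. Letting $s$ tend to the ends of $I$, we see that \emph{every bounded element of $\mathcal E$ is constant}.

Take $\tau_n\to0$, and $g_n\in\Aut(\Om)$ sending $\gamma_{\tau_n}(0)$ into a fixed compact set $C_0\subset\Om$. Lift $g_n$ to $\mathrm{GL}(V)$ in such a way that $\eta_n=g_n\circ\gamma_{\tau_n}\in\mathcal E$ satisfies $|\eta_n(0)|=1$. The closed $(2\delta+1)$-neighborhood $C$ of $C_0$ for $\kob$ is compact, and so is $\Om^*$. Hence there is $R>0$ such that
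\[
|h|\,|v|\leq R\,|h(v)|\qquad\text{for all }[h]\in\Om^*,\ [v]\in C~.
\]
The form $h_n=f_0\circ g_n^{-1}$ belongs to $\Om^*$ and is identically $1$ along $\eta_n$. In particular $|h_n|\geq1$. For each $s\in I$, inequality \eqref{eq_thin} shows that $[\eta_n(s)]\in C$ for large $n$, and then $|\eta_n(s)|\leq R$.

Being pointwise bounded, the sequence $(\eta_n)$ has a subsequence converging in $\mathcal E$. The limit is bounded by $R$, hence constant, and its value is a unit vector representing a point of~$C_0$. Along this subsequence, the invariance and continuity of $\kob$ give
\[
\kob\big(\gamma_{\tau_n}(\tfrac12),\gamma_{\tau_n}(0)\big)=\kob\big(\eta_n(\tfrac12),\eta_n(0)\big)\longrightarrow0~.
\]
But $\gamma_{\tau_n}(\frac12)$ and $\gamma_{\tau_n}(0)$ converge to the distinct points $x(0,\frac12)$ and $x(0,0)$ of $N$, and $\kob\geq\kappa d$ by Lemma~\ref{lem_lower}. This contradiction completes the proof. \qed

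\begin{rmk}
Automorphisms are used only in Lemma~\ref{lem_dually_convex} and in case~(2). We do not know whether quasi-homogeneity can be removed from case~(2) when $\Om$ is not weakly proper.
\end{rmk}

\begin{thebibliography}{GGKW17}
\small

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[Cha25]{Cha25} A.~Chalumeau, \emph{On Markowitz's pseudodistance for conformal manifolds}, arXiv:2509.15745.

\bibitem[Cha26]{Cha26} A.~Chalumeau, \emph{Gromov hyperbolic domains in Minkowski space}, arXiv:2602.02194.

\bibitem[CG24]{CG} A.~Chalumeau and B.~Galiay, \emph{Proper almost-homogeneous domains of the Einstein universe}, arXiv:2407.18577.

\bibitem[FGW24]{FGW} E.~Falbel, A.~Guilloux and P.~Will, \emph{A Hilbert metric for bounded symmetric domains}, arXiv:2403.18634.

\bibitem[Gal24]{Gal24} B.~Galiay, \emph{Rigidity of proper almost-homogeneous domains in positive flag manifolds}, arXiv:2407.18747.

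\bibitem[Gal26]{Gal26} B.~Galiay, \emph{Metric properties of domains in real-type Nagano spaces}, arXiv:2605.29320.

\bibitem[GGKW17]{GGKW} F.~Gu\'eritaud, O.~Guichard, F.~Kassel and A.~Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017), 485--584.

\bibitem[Kan87]{Kan} S.~Kaneyuki, \emph{On orbit structure of compactifications of parahermitian symmetric spaces}, Japan. J. Math. 13 (1987), 333--370.

\bibitem[LZ19]{LZ} W.~van Limbeek and A.~Zimmer, \emph{Rigidity of convex divisible domains in flag manifolds}, Geom. Topol. 23 (2019), 171--240.

\bibitem[Mar81]{Mar} M.~Markowitz, \emph{An intrinsic conformal Lorentz pseudodistance}, Math. Proc. Cambridge Philos. Soc. 89 (1981), 359--371.

\bibitem[Nag65]{Nag} T.~Nagano, \emph{Transformation groups on compact symmetric spaces}, Trans. Amer. Math. Soc. 118 (1965), 428--453.

\bibitem[Tak65]{Tak65} M.~Takeuchi, \emph{Cell decompositions and Morse equalities on certain symmetric spaces}, J. Fac. Sci. Univ. Tokyo 12 (1965), 81--192.

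\bibitem[Tak88]{Tak88} M.~Takeuchi, \emph{Basic transformations of symmetric $R$-spaces}, Osaka J. Math. 25 (1988), 259--297.

\bibitem[Tit71]{Tits} J.~Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. 247 (1971), 196--220.

\bibitem[Zim15]{Zim15} A.~Zimmer, \emph{Rigidity and convexity of proper geometric structures}, unpublished preprint, 2015; see the account in \cite{Gal26}.

\bibitem[Zim18]{Zim18} A.~Zimmer, \emph{Proper quasi-homogeneous domains in flag manifolds and geometric structures}, Ann. Inst. Fourier 68 (2018), 2635--2662.

\end{thebibliography}

\end{document}
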